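\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Three lines and the difference Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
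We give a short proof of Boalch's theorem that the difference Painlev\'e
equations of types $E_6$, $E_7$ and $E_8$ are the Schlesinger
transformations of Fuchsian systems of rank $3$, $4$ and $6$. The three
cases are treated together, using a spectral curve and a flag of subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Sakai \cite{Sakai01}, a discrete Painlev\'e equation has
been understood as a translation in an affine Weyl group acting on a family
of rational surfaces. Most of the additive equations in his list are
symmetries of a Painlev\'e differential equation and inherit its linear
problem. The three with symmetry $E_6$, $E_7$ and $E_8$ are not, and Sakai
asked for linear differential equations giving rise to them
\cite[Problem A]{Sakai07}.

The answer was found by Boalch \cite{Boalch}, the $E_6$ case having
appeared in \cite{AB}. One takes Fuchsian systems with three poles whose
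residues have eigenvalues of multiplicities
$$(111,111,111),\qquad (22,1111,1111),\qquad (33,222,111111).$$
Their moduli spaces are Sakai's spaces with an affine line removed, they
carry a birational action of the extended affine Weyl group, and the
translations are Schlesinger transformations. Our purpose is to prove this
theorem, stated precisely as Theorem \ref{thm: main}, in a simpler way.

The proof in \cite{Boalch} goes through quiver varieties, Kronheimer's
relation between these and Kleinian singularities, and Tjurina's
description of the deformations of those singularities. Dzhamay, Sakai and
Takenawa \cite{DST,DT} later treated $E_6$ and $E_7$ by direct computation,
and Rains \cite{Rains2} obtained very general Lax pairs from derived
equivalences of noncommutative surfaces. The closest work to ours is that of
Matsumoto \cite{Mat1,Mat2,Mat3}. In each of the three cases he identifies
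the moduli space of stable parabolic connections with Sakai's space, by
finding a normal form in terms of an apparent singularity and its dual
parameter, and he shows that middle convolution is a quadratic
transformation. His isomorphism also covers resonant exponents, which goes
beyond the theorem considered here.

We will use the same plane model as Matsumoto, but no normal forms. The
point is that a Fuchsian system may be read either as a matrix of one-forms
$A$ or as a connection $d+A$. In the first reading it is a sheaf on a curve
of genus one, hence a point of that curve, and this identifies the moduli
space. Now the residues of $A$ turn out to be simultaneously Hessenberg, and
the point can be read off from the last row. In the second reading one sees
that an elementary Schlesinger transformation leaves this row alone, and so
the spaces of Fuchsian systems glue together to give Sakai's space. The two
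group actions then have to agree, since a very general Sakai space has no
automorphisms. Besides Sakai's definition of the equations, the argument
needs only standard facts on curves, surfaces and connections, and Scott's
inequality for irreducible triples of matrices.

Section \ref{sn: systems} introduces the Fuchsian systems. Section
\ref{sn: lines} introduces the surfaces, states the theorem and proves the
absence of automorphisms. Section \ref{sn: spectral} identifies the moduli
spaces and section \ref{sn: schlesinger} deals with the translations. The
reflections, which need only linear algebra, are left to the appendix.

\section{Fuchsian systems with three poles}\label{sn: systems}

For $E_6$, $E_7$, $E_8$ respectively let
$$(p_1,p_2,p_3)=(3,3,3),\quad (2,4,4),\quad (2,3,6).$$
Put $n=p_3$ and $m_i=n/p_i$, so that $m_1+m_2+m_3=n$ and $m_3=1$. We
consider the systems
$$d+A,\qquad A=A(z)\,dz=\Bigl(\frac{A_1}{z}+\frac{A_2}{z-1}\Bigr)dz$$
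on $V=\IC^n$, with residues $A_1$, $A_2$, $A_3=-A_1-A_2$ at the poles
$(a_1,a_2,a_3)=(0,1,\infty)$. Each $A_i$ is to be semisimple, with given
eigenvalues $\xi_{i1},\dots,\xi_{ip_i}$ (the \emph{exponents}), each of
multiplicity $m_i$.

Let $Q$ be the lattice of expressions $\be=dH-\sum d_{ij}E_{ij}$ with
integer coefficients such that $\sum_j d_{ij}=d$ for each $i$, with the
form $\be^2=d^2-\sum d_{ij}^2$. In the basis
$$\al_*=H-E_{11}-E_{21}-E_{31},\qquad
\al_{ij}=E_{ij}-E_{i,j+1}\quad(1\le j<p_i)$$
the form is minus the Cartan matrix of affine $E_6$, $E_7$ or $E_8$. The
central node is $\al_*$ and we take $\al_{3,n-1}$ as the extending node.
Thus the form is even and negative semidefinite, with radical spanned by
$\delta=nH-\sum m_iE_{ij}$. By a \emph{root} we mean a vector of square
$-2$, so that
\begin{equation}\label{eq: roots}
\text{if $\be^2\ge-2$ then $\be$ is a root or a multiple of $\delta$.}
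\end{equation}

The exponents define a homomorphism
$$\la:Q\to\IC,\qquad \la(\be)=-\sum d_{ij}\xi_{ij}.$$
It determines them up to shifts $\xi_{ij}\mapsto\xi_{ij}+c_i$ with
$\sum c_i=0$. These just add a scalar form to $A$ and will be ignored.
Taking traces shows that $\la$ lies in $\h=\{\la:\la(\delta)=0\}$. Call
$\la\in\h$ \emph{regular} if $\la(\al)\ne0$ for all roots $\al$, and
\emph{nonresonant} if $\la(\al)\notin\IZ$ for all roots $\al$. For regular
$\la$ the exponents at each pole are distinct, and we write $\M^*(\la)$ for
the affine quotient of the variety of triples $(A_1,A_2,A_3)$ by
conjugation.

The extended affine Weyl group $W\ltimes P$ acts on $\h$. Here $W$ is
generated by the reflections at the non-extending nodes, and the weight
lattice $P=\{\mu\in\h:\mu(Q)\subset\IZ\}$ acts by translation, that is, by
integer shifts of the exponents. Finally let $\wh\xi$ and $\wh\la$ be the
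result of replacing $\xi_{3n}$ by $\xi_{3n}-1$. Then $\wh\la(\delta)=1$,
and $\la\mapsto\wh\la$ commutes with $W$.

\section{Blowing up points on three lines}\label{sn: lines}

Regard $A_1,A_2$ for a moment as indeterminates, and let $\IP^2$ be the
plane of nonzero expressions $c_0+c_1A_1+c_2A_2$ up to scale. The
complement of the point $[1]$ is the total space of
$\Omega=\Omega^1_{\IP^1}(a_1+a_2+a_3)\cong\cO(1)$: the covector $y\,dz$ at
$q$ is $[A(q)-y]$, and the covector with residue $y$ at $a_i$ is $[A_i-y]$.
The fibres over the poles are thus three lines through $[1]$.

For any $\la:Q\to\IC$ let $X(\la)$ be the blow-up of $\IP^2$ at the points
$$b_{ij}=[A_i-\xi_{ij}].$$
We take them in order, ending with $b_{3n}$, each on the strict transform
of its line. (Configurations of this kind were used for $T$-shaped
diagrams by Tsuda \cite{Tsuda}.) Let $H$ be the class of a line, $E_{ij}$
the exceptional divisors and $D_i=H-\sum_jE_{ij}$ the strict transforms of
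the three lines. Then $D=D_1+D_2+D_3$ is anticanonical, and we put
$$U(\la)=X(\la)\setminus D,\qquad U^*(\la)=U(\la)\setminus E_{3n}.$$
The surface $U^*(\la)$ does not depend on $\xi_{3n}$. It is therefore the
complement of an affine line \emph{both in $U(\la)$ and in $U(\wh\la)$}.

The lattice $Q$ is the orthogonal complement of the $D_i$ in
$\Pic X(\la)$, and $\delta=\sum m_iD_i$. Three points $[A_i-y_i]$ are
collinear exactly when $\sum y_i=0$. So the group law of the cubic $D$
gives an isomorphism $\Pic^0(D)\cong\IC$ under which the period map
$\be\mapsto\be|_D$ on $Q$ is $\la$.

\medskip
\noindent{\bf Sakai's spaces.}
Let $\la\in\h$ be regular. For $E_6$, the surface $X(\wh\la)$ is the
blow-up of nine points on three concurrent lines. In the other two cases
apply the quadratic transformation based at $b_{11},b_{12},b_{21}$. It
contracts $D_1$ and turns $D_2,D_3$ into a line and a tangent conic,
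carrying $p_2-1$ and $n+2$ points. For $E_7$ these are $3+6$ points. For
$E_8$ a second quadratic transformation, based at $b_{22},b_{23},b_{31}$,
contracts $D_2$ and leaves nine points on a cuspidal cubic. These are
Sakai's surfaces of types $A_2^{(1)*}$, $A_1^{(1)*}$ and $A_0^{(1)**}$.
Only components of $D$ have been contracted, so $U(\wh\la)$ is the
complement of the anticanonical curve in Sakai's surface with periods
$\wh\la$.

For $w\in W\ltimes P$ and nonresonant $\la$, Sakai's Cremona action
\cite{Sakai01} provides isomorphisms
\begin{equation}\label{eq: sakai}
U(\wh\la)\longrightarrow U(\wh{w\la}),
\end{equation}
depending algebraically on $\la$. The difference Painlev\'e equations are
by definition those with $w\in P$. Nothing more about the action will be
needed. We can now state the result of \cite[sections 5--7]{Boalch}.

\begin{thm}\label{thm: main}
\textup{1)} For regular $\la$ there is an isomorphism
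$\Phi:\M^*(\la)\to U^*(\la)$, algebraic in $\la$. Thus $\M^*(\la)$ is
Sakai's space $U(\wh\la)$ minus an affine line.

\textup{2)} For nonresonant $\la$, the map $\Phi$ extends to a bijection
onto $U(\wh\la)$ from the set $\M(\la)$ of isomorphism classes of
logarithmic connections with the same residue classes on arbitrary bundles
of degree zero. It sends algebraic families to morphisms. For every
$\mu\in P$ it carries the Schlesinger transformation
$\M(\la)\to\M(\la+\mu)$ to Sakai's translation by $\mu$.

\textup{3)} Relabellings of the exponents other than $\xi_{3n}$, together
with the reflection functor at the central node, generate a biregular
action of $W$ on the spaces $\M^*(\la)$ with $\la$ regular. The map $\Phi$
carries it to Sakai's action.
\end{thm}

In particular $W\ltimes P$ acts birationally on the Fuchsian systems, and
$d+A$ together with a Schlesinger gauge transformation is a Lax pair for
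the corresponding difference equation.

The following lemma will spare us any comparison of formulae. The first
half of its proof is a standard argument on completions of open surfaces
(cf.\ \cite{GD}).

\begin{lem}\label{lem: rigid}
If $\la:Q\to\IC$ is injective then $U(\la)$ has no nontrivial automorphism.
\end{lem}

\begin{proof}
Let $g$ be an automorphism of $U=U(\la)$, and let $Y$ be the blow-up of
$X=X(\la)$ at the triple point of $D$. The boundary $Y\setminus U$ has
normal crossings. It consists of a $(-1)$-curve $\Sigma$ meeting three
disjoint curves of squares $-p_i\le-2$. Write $g=\sigma_2\sigma_1^{-1}$,
where $\sigma_1,\sigma_2:Z\to Y$ are sequences of blow-ups of boundary
points and the Picard number of $Z$ is minimal. If $\sigma_2$ is not an
isomorphism it contracts a $(-1)$-curve in the boundary. By minimality
$\sigma_1$ does not contract this curve, which must therefore be the strict
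transform of $\Sigma$. Contracting it gives a blow-up of $Y$ whose boundary
has a triple point, which is impossible. So $\sigma_2$ is an isomorphism,
and likewise $\sigma_1$. Hence $g$ extends to $Y$, preserves $\Sigma$, and
descends to $X$.

Now $g$ permutes the $D_i$ and fixes $\delta$. It acts on
$\Pic^0(D)\cong\IC$ by a scalar, which is $1$ because $\la(\delta)\ne0$.
As $\la$ is injective, $g$ acts trivially on $Q$. Thus for $E=E_{ij}$ the
class $gE-E$ is orthogonal to $Q$, and so equals $\sum c_kD_k$. The
coefficient of $E_{k1}$ shows that $c_k\in\IZ$. If $gD_i=D_k$ with
$k\ne i$, then $p_i=p_k\in\{3,4\}$ and
$$2=(gE-E)\cdot(D_k-D_i)=p_i(c_i-c_k),$$
which is absurd. So $gE-E$ lies in $Q\cap Q^\perp=\IZ\delta$, and it
vanishes because $(E+c\delta)^2=-1+2cm_i$. Therefore $g$ comes from an
automorphism of $\IP^2$ fixing every $b_{ij}$. Since
$b_{11},b_{12},b_{21},b_{22}$ are in general position, $g=1$.
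\end{proof}

The $\la\in\h$ for which $\wh\la$ is injective are dense, so we deduce:

\begin{cor}\label{cor: unique}
Any family of isomorphisms \eqref{eq: sakai} depending continuously on the
nonresonant parameter $\la$ is Sakai's.
\end{cor}

\section{Spectral curves}\label{sn: spectral}

In this section $\la\in\h$ is regular and $U=U(\la)$. Since
$\la(\delta)=0$, this surface is fibred by curves of genus one. The pencil
is well known (see \cite{Rains1,ACL}), as is the device of moving the last
point so as to obtain a pencil \cite{KMNOY}.

\begin{lem}\label{lem: pencil}
Each point of $U$ lies on exactly one complete integral curve $C\subset U$.
This curve has class $\delta$ and trivial dualising sheaf.
\end{lem}

\begin{proof}
A complete integral curve $C\subset U$ has class in $Q$, with $\la(C)=0$
and with $C^2\ge-2$ by adjunction. By \eqref{eq: roots} and regularity its
class is a positive multiple of $\delta$. In particular two distinct such
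curves are disjoint.

As $\la(\delta)=0$ there is an exact sequence
$0\to\cO(\delta-D)\to\cO(\delta)\to\cO_D\to0$ on $X(\la)$. The first two
terms have no $H^2$, by Serre duality. Hence
$h^1(\delta)\ge h^1(\cO_D)=1$, and $\chi(\delta)=1$ gives
$h^0(\delta)\ge2$. So any $x\in U$ lies on a divisor $C$ of class $\delta$.
Every component of $C$ has nonnegative intersection with
$\delta=\sum m_iD_i$, and $\delta^2=0$, so a component through $x$ misses
$D$. Its class is then a positive multiple of $\delta$, so it is all of
$C$. Finally $\omega_C=\cO(\sum(m_i-1)D_i)|_C$ is trivial.
\end{proof}

We now apply the spectral correspondence \cite{BNR} on the blown-up
surface, as in \cite{Rains1}. The projection $\pi:U\to\IP^1$ is affine.
Indeed if $\zeta$ is a local coordinate at $a_i$ and covectors are written
$y\,d\zeta/\zeta$, then near the fibre over $a_i$ the surface $U$ is
$$\zeta u=\prod_j(y-\xi_{ij}).$$
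So to make a vector bundle $G$ on $\IP^1$ into a $\pi_*\cO_U$-module is to
give a map $A:G\to G\otimes\Omega$ whose residues satisfy
$\prod_j(A_i-\xi_{ij})=0$. Such pairs $(G,A)$ thus correspond, by
$G=\pi_*\cL$, to the pure one-dimensional sheaves $\cL$ on $U$ with
complete support. The $\xi_{ij}$-eigenspace of $A_i$ is $\cL|_{E_{ij}}$.

Each curve $C$ has $C\cdot E_{ij}=m_i$ and has degree $n$ over $\IP^1$.
Hence there are no nonzero pairs of rank less than $n$. The pairs of rank
$n$ are the torsion-free sheaves of rank one on the curves $C$, and their
residues have the required multiplicities.

It follows that \emph{every triple in $\M^*(\la)$ is irreducible}. So
$\PGL_n(\IC)$ acts freely on the triples, and the sum map from the product
of the three conjugacy classes to $\mathfrak{sl}_n$ is a submersion along
its zero fibre. Thus $\M^*(\la)$ is a smooth orbit space, of pure dimension
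$\sum(n^2-nm_i)-2(n^2-1)=2$.

\begin{proof}[Proof of part 1) of Theorem \ref{thm: main}]
Given a pair of rank $n$, put $\cF=\cL(-\sum_{j<n}E_{3j})$. Then
\begin{equation}\label{eq: F}
F:=\pi_*\cF=\{\text{sections $s$ of $G$}:\ A_3s(\infty)=\xi_{3n}s(\infty)\},
\end{equation}
and $G$ has degree zero exactly when $\chi(\cF)=1$. In that case
$H^1(\cF)^*=\Hom(\cF,\cO_C)=0$, because a nonzero map would be injective
and $\chi(\cO_C)=0$. So $\cF$ has a unique section up to scale, giving
$$0\to\cO_C\to\cF\to\IC_x\to0$$
for a point $x\in C$. Conversely $\Ext^1_C(\IC_x,\cO_C)$ is one-dimensional
by duality, and an extension is torsion-free exactly when it is not split.
Hence $(G,A)\mapsto x$ is a bijection from the isomorphism classes of pairs
of rank $n$ and degree zero to $U$.

The bundle $G$ is trivial if and only if
$H^0(G(-\infty))=H^0(\cF(-E_{3n}))$ vanishes. Since $E_{3n}$ meets $C$
transversally in one smooth point, this says that $x\notin E_{3n}$. We
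obtain a bijection $\Phi:\M^*(\la)\to U^*(\la)$.

The construction works for triples parameterised by a variety $S$, with
$\la$ allowed to vary. The cokernels $\IC_x$ then form a sheaf which is
finite over $S$ with fibres of length one. Its direct image on $S$ is a
line bundle, so its support is the graph of a morphism. Thus $\Phi$ is a
bijective morphism between smooth varieties of the same pure dimension, and
so an isomorphism.
\end{proof}

\noindent{\bf Reading off the point.}
For a Fuchsian system the section of $\cF$ is the eigenvector $v\in V$ of
$A_3$ with eigenvalue $\xi_{3n}$. Define
$$V_0=\IC v,\qquad V_{k+1}=V_k+A_1V_k+A_2V_k+A_3V_k.$$

\begin{prop}\label{prop: flag}
We have $\dim V_k=k+1$ for $k<n$. If $\phi$ is a linear form with kernel
$V_{n-2}$, then the image of $\Phi(A)$ in $\IP^2$ is the unique point
$[c_0+c_1A_1+c_2A_2]$ such that
\begin{equation}\label{eq: point}
\phi\,(c_0+c_1A_1+c_2A_2)=0.
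\end{equation}
\end{prop}

\begin{proof}
Suppose $A_i$ preserves $V_k$. Then $V_{k+1}=V_k+BV_k$, where $B$ may be
either of the other residues, or $A(q)$ for any $q$ which is not a pole.
Now $A_3$ preserves $V_0$. If $n\ge4$ then $A_1$ satisfies a quadratic
equation, and so preserves $V_1=V_0+A_1V_0$. If $n=6$ then $A_2$ satisfies
a cubic equation, and so preserves $V_2=\langle v,A_2v,A_2^2v\rangle$, and
then $A_1$ preserves $V_3=V_2+A_1V_2$. In all cases, therefore, each of
$V_0,\dots,V_{n-3}$ is preserved by some residue, and
$$V_k=\langle v,A(q)v,\dots,A(q)^kv\rangle\qquad(k\le n-2).$$
By irreducibility the $V_k$ increase strictly until they reach $V$, and the
first assertion follows.

The forms $\phi,\phi A_1,\phi A_2$ vanish on $V_{n-3}$, which has
codimension two, and by irreducibility they are not all proportional. So
\eqref{eq: point} has a unique solution, depending continuously on $A$.
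Suppose $x=\Phi(A)$ is $[A(q)-y]$ with $q$ not a pole. The map
$\cF\to\IC_x$ is then a nonzero linear form $\psi$ on $V$ with $\psi v=0$
and $\psi A(q)=y\psi$. It vanishes on $V_{n-2}$, so it is a multiple of
$\phi$, and $x$ solves \eqref{eq: point}. Such $A$ are dense, by part 1).
\end{proof}

\begin{rmk}
Without $b_{3n}$ the three lines carry, in some order, $2$, $3$ and $r-3$
points in the case of $E_r$. The two quadratic transformations used above
for $E_8$ turn them into $r$ points on a cuspidal cubic. This recovers the
description of $\M^*(\la)$ in \cite[section 7]{Boalch}.
\end{rmk}

\section{Schlesinger transformations}\label{sn: schlesinger}

Now let $\la$ be nonresonant and let $(G,\nabla)\in\M(\la)$. The kernel of
the projection of $G$ onto the $\xi_{ij}$-eigenspace of $G|_{a_i}$ is again
a logarithmic connection, with $\xi_{ij}$ raised by one. Its residue is
still semisimple, since no two exponents at $a_i$ differ by an integer.
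These operations are invertible, commute, and may be performed in families.
The Schlesinger transformations \cite{JM} are composites of them and their
inverses.

Raising $\xi_{31},\dots,\xi_{3,n-1}$ gives a connection on the bundle $F$
defined by the right-hand side of \eqref{eq: F}. It has degree $1-n$, and
its exponents at infinity are $\wh\xi_{3j}+1$ for $j=1,\dots,n$. The last
exponent has thus lost its special role. Let $G_j$ be obtained from $F$ by
lowering all these exponents except the $j$th. Then $G_n=G$, each $G_j$ has
degree zero, and
\begin{equation}\label{eq: Gj}
G_j(-\infty)=\ker\bigl(F\to\text{the $j$th eigenline of }F|_\infty\bigr).
\end{equation}
If $G_j$ is trivial it is a Fuchsian system, with exponents $\wh\xi_{3l}$
($l\ne j$) and $\wh\xi_{3j}+1$ at infinity. List the latter last. Part 1)
then shows that $G\mapsto\Phi(G_j)$ is a bijection
\begin{equation}\label{eq: charts}
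\{G\in\M(\la): G_j\text{ is trivial}\}\longrightarrow
U(\wh\la)\setminus E_{3j}.
\end{equation}
We will show that these $n$ charts cover $\M(\la)$ and are compatible. The
idea of covering $\M(\la)$ by Schlesinger transforms of spaces of Fuchsian
systems is due to Arinkin (see the end of \cite[section 7]{Boalch}). The
count of zeros in the next proof is a uniform version of one made by
Matsumoto \cite[section 3.2]{Mat3}.

\begin{lem}\label{lem: cover}
At least one of the bundles $G_j$ is trivial.
\end{lem}

\begin{proof}
We first check that $G$ is irreducible. Otherwise it has an irreducible
subconnection of rank $d$, with $0<d<n$. The multiplicities $d_{ij}$ of its
exponents define $\be\in Q\setminus\IZ\delta$, and $\la(\be)$ is its
degree, an integer. Scott's inequality \cite{Scott} says that the
centralisers of an irreducible triple in $\GL_d(\IC)$ with product $1$ have
total dimension at most $d^2+2$. For the monodromy this reads
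$\sum d_{ij}^2\le d^2+2$. So $\be$ is a root by \eqref{eq: roots},
contradicting nonresonance.

Since $\chi(F)=1$ there is a section $s\ne0$ of $F$. Let $F_k$ be the
subbundle spanned generically by $s$ and its first $k$ derivatives. By
irreducibility it has rank $k+1$ for $k<n$. Put $L_k=F_k/F_{k-1}$, with
$F_{-1}=0$. Then $\deg L_0\ge0$, and $\nabla$ induces nonzero maps of line
bundles
$$\theta_k:L_{k-1}\to L_k\otimes\Omega,\qquad 1\le k\le n-1.$$
The residue at $a_i$ satisfies an equation of degree $p_i$, so among any
$p_i$ consecutive maps $\theta_k$ at least one vanishes at $a_i$. Counting
the zeros of $\theta_1,\dots,\theta_k$ gives
$$\deg L_k\ \ge\ \sum_i\lfloor k/p_i\rfloor-k\ =\
\begin{cases}0&k=0,\\-1&0<k<n-1,\\-2&k=n-1.\end{cases}$$
Suppose equality holds for $k=n-1$. Then $\deg L_0=0$, and the $\theta_k$
have just $m_i-1$ zeros at each $a_i$ and no others. As $n=m_ip_i$, the
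zeros at $a_i$ must occur at $k=p_i,2p_i,\dots$. So equality holds for
every $k$, and $\deg F=-n$, which is false.

Hence $\deg L_{n-1}\ge-1$, and since $\deg F=1-n$ the degrees are exactly
$0,-1,\dots,-1$. Thus $s$ spans $H^0(F)$ and $s(\infty)\ne0$. Choose $j$
such that the $j$th component of $s(\infty)$ is nonzero. Then
$H^0(G_j(-\infty))=0$ by \eqref{eq: Gj}, and $G_j$ is trivial.
\end{proof}

\begin{lem}\label{lem: glue}
Suppose $G_j$ is trivial and let $x=\Phi(G_j)$. Then $G_l$ is trivial if
and only if $x\notin E_{3l}$, and in that case $\Phi(G_l)=x$.
\end{lem}

\begin{proof}
By symmetry we may take $l<j=n$, so that $G$ is a Fuchsian system $d+A$ and
$H^0(F)=\IC v$. If $v_1,\dots,v_{n-1}$ are the other eigenvectors of $A_3$,
then $F|_\infty$ has basis $v,v_1/z,\dots,v_{n-1}/z$. Both $A$ and $d+A$
have a residue on this space. Each residue has distinct eigenvalues, has
the $v_k/z$ as eigenvectors, and sends $v$ to
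$\xi_{3n}v+\sum c_kv_k/z$, with the same constants $c_k$ in the two cases.
So for either residue the $l$th component of $v$ vanishes exactly when
$c_l=0$. For $d+A$ this means that $G_l$ is not trivial, by
\eqref{eq: Gj}. For $A$ it means that the section of $\cF$ vanishes at
$C\cap E_{3l}$, that is, $x\in E_{3l}$. This proves the first assertion.

Suppose $G_l$ is trivial, with space of sections $V'$. Its distinguished
eigenvector spans $H^0(F)$, so it is again $v$. Applying \eqref{eq: F} to
$G$ and to $G_l$ gives
$$V\oplus\IC zv=H^0(F(\infty))=V'\oplus\IC zv.$$
Hence $V'=gV$, where $g=1+z\,v\otimes\eta$ for some $\eta\in V^*$ with
$\eta(v)=0$. So $G_l$ is the system $d+A'$ on $V$ with
$$A'=g^{-1}Ag+v\otimes\eta\,dz.$$
Since $g$ preserves every $V_k$, the residues of $A'$ map $V_k$ into
$V_{k+1}$. By dimension $A'$ therefore has the same flag as $A$, and the
same form $\phi$. Moreover $\phi v=0$ and $\phi Av=0$, since $n\ge3$, and
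so
$$\phi A'=\phi A.$$
By Proposition \ref{prop: flag}, $\Phi(G_l)$ and $x$ have the same image in
$\IP^2$. They are thus equal when $x$ does not lie over a pole, and hence
always, by continuity.
\end{proof}

\begin{proof}[Proof of part 2) of Theorem \ref{thm: main}]
The sets $U(\wh\la)\setminus E_{3j}$ cover $U(\wh\la)$. By the two lemmas
the bijections \eqref{eq: charts} glue to a bijection
$\M(\la)\to U(\wh\la)$ extending $\Phi$. In a family of connections the
locus where $G_j$ is trivial is open, and over it $G_j$ is locally a family
of triples. So families give morphisms.

Now $U(\wh\la)\setminus E_{3j}$ is the quotient of a variety of triples,
which carries a family of connections in $\M(\la)$. The Schlesinger
transform of this family by $\mu$ gives a $\PGL_n(\IC)$-invariant morphism
to $U(\wh{\la+\mu})$, and this descends to the quotient. So the Schlesinger
transformation is a morphism $U(\wh\la)\to U(\wh{\la+\mu})$, and $-\mu$
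gives its inverse. Every step depends continuously on $\la$, so by
Corollary \ref{cor: unique} it is Sakai's translation.
\end{proof}

\appendix
\section{The reflections}

Here we prove part 3) of Theorem \ref{thm: main}. The reflection at a
non-extending node on a leg swaps the labels of two exponents other than
$\xi_{3n}$. This changes neither the system, nor the surface, nor $\Phi$,
and by Corollary \ref{cor: unique} it is Sakai's reflection. It remains to
treat the reflection $r_*$ at the central node.

\medskip
\noindent{\bf The reflection functor.}
We recall the construction of \cite[section 5]{CBH}, which is a form of
middle convolution. Let $\la$ be regular and put $B_i=A_i-\xi_{i1}$, so
that $\sum B_i=\kappa$, where $\kappa=\la(\al_*)\ne0$. Let
$$N=B_1V\oplus B_2V\oplus B_3V,$$
a space of dimension $2n$, with projectors $e_1,e_2,e_3$. Let
$\rho=(B_1,B_2,B_3):V\to N$ and let $\sigma:N\to V$ be the sum. Then
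$B_i=\sigma e_i\rho$ and $\sigma\rho=\kappa$. Now let $\rho'$ be the
inclusion of $V'=\ker\sigma$ in $N$, and define $\sigma':N\to V'$ and
$B_i'$ by
$$\rho'\sigma'=\rho\sigma-\kappa,\qquad B_i'=\sigma'e_i\rho'.$$
Then $\sigma'$ is onto with kernel $\rho V$, and $\sum B'_i=-\kappa$.

On the $i$th summand of $N$ the map $e_i\rho'\sigma'$ is $B_i-\kappa$. Its
eigenvalues $\xi_{ij}-\xi_{i1}-\kappa$, for $j>1$, are values of $\la$ on
roots, and so are nonzero. Hence $B'_i$ is conjugate to the direct sum of
this map and a zero block of size $m_i$. It follows that
$A'_i=B'_i+\kappa/3$ defines a morphism $\M^*(\la)\to\M^*(r_*\la)$.

\medskip
\noindent{\bf Its effect on the plane.}
Write points of $\IP^2$ as $[\sum t_iB_i]$, and similarly for $A'$. In the
coordinates $(t_1:t_2:t_3)$ the $b_{i1}$ are the coordinate points, and the
three lines meet at $(1:1:1)$.

\begin{lem}
If $\Phi(A)$ lies over $(t_1:t_2:t_3)$ and $t_1t_2t_3\ne0$, then $\Phi(A')$
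lies over $(t_1^{-1}:t_2^{-1}:t_3^{-1})$.
\end{lem}

\begin{proof}
Let $N_0\subset N$ be the line spanned by $v$ in the third summand. It is
the last eigenline of $e_3\rho'\sigma'$, so $\sigma'N_0$ is the last
eigenline of $B_3'$. Put
$$N_{k+1}=N_k+\sum_ie_i\rho\sigma N_k.$$
Each $N_k$ is preserved by the $e_i$, so nothing changes if $\rho\sigma$ is
replaced by $\rho'\sigma'$. Therefore the flags of $A$ and $A'$ are
$V_k=\sigma N_k$ and $V'_k=\sigma'N_k$.

Let $t=\sum t_ie_i$. Equation \eqref{eq: point} says that
$\phi\sigma t\rho=0$. So $\phi\sigma t=\phi'\sigma'$ for a nonzero form
$\phi'$ on $V'$. Since $t$ preserves $N_{n-2}$, the form $\phi'$ vanishes
on $V'_{n-2}$. Finally
$$\phi'\sum t_i^{-1}B'_i=\phi'\sigma't^{-1}\rho'=\phi\sigma\rho'=0,$$
and Proposition \ref{prop: flag} applies.
\end{proof}

Thus the functor acts as the quadratic transformation based at
$b_{11},b_{21},b_{31}$. This sends
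$$[B_1-c]=(\kappa-c:-c:-c)\quad\text{to}\quad
(-c:\kappa-c:\kappa-c)=[B'_1-(c-\kappa)],$$
and similarly on the other two lines. So it matches up the remaining points
that are blown up, and gives an isomorphism
$U(\wh\la)\to U(\wh{r_*\la})$. By Corollary \ref{cor: unique} this is
Sakai's reflection.

Our generators therefore satisfy the relations of $W$ for nonresonant
$\la$, and by density for all regular $\la$. In particular they are
isomorphisms, and the proof of Theorem \ref{thm: main} is complete.

\begin{rmk}
For $E_6$ Sakai's group has one more generator, the diagram automorphism
exchanging the first two legs. It is realised by $z\mapsto1-z$, which swaps
$A_1$ and $A_2$ and evidently commutes with $\Phi$.
\end{rmk}

\end{document}
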